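\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\sk{{\mathsf k}}
\newcommand\bfG{{\mathbf G}}
\newcommand\CG{{\mathcal G}}
\newcommand\bO{{\mathbb O}}
\newcommand\WF{\mathsf{WF}}
\newcommand\gWF{{}^{\bar{\mathsf k}}\mathsf{WF}}
\newcommand\AZ{\mathsf{AZ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The depth-zero bound]{The Wavefront Set: a short proof of the depth-zero bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciubotaru and Kim showed that the geometric wavefront set of a depth-zero
supercuspidal representation of a classical $p$-adic group is bounded by the
Spaltenstein dual of its nilpotent Langlands parameter, with equality in the
hyperspecial case. We prove this for symplectic, orthogonal and unitary groups
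at once. The equality comes from the transitivity of $j$-induction, and the
bound from comparing the rows and columns of a triangular array. No Springer
representation and no collapse of a partition has to be computed.
\end{abstract}

\maketitle

\section{\bf Introduction: the bound}

Let $\sk$ be a finite extension of $\mathbb Q_p$. For an irreducible
representation $\pi$ of a reductive group $\bfG(\sk)$, write $\gWF(\pi)$ for its
geometric wavefront set and $\bO^\vee_\pi$ for the nilpotent orbit of its
Langlands parameter. Let $d^\vee$ be Spaltenstein's duality, from nilpotent
orbits in $\mathfrak g^\vee$ to nilpotent orbits in $\mathfrak g$, and let $\AZ$
be the Aubert--Zelevinsky involution. Ciubotaru--Kim \cite{CK} and
Hazeltine--Liu--Lo--Shahidi \cite{HLLS} conjectured that
\begin{equation}\label{e:conj}
\gWF(\AZ(\pi))\le d^\vee(\bO^\vee_\pi).
\end{equation}
Supercuspidal representations are fixed by $\AZ$, and our subject is the
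following case of \eqref{e:conj}.

\begin{theorem}[{\cite[Theorem 1.8]{CK}}]\label{t:main}
Let $\bfG$ be a symplectic, special orthogonal or unitary group, and let $\pi$
be an irreducible depth-zero supercuspidal representation of $\bfG(\sk)$, with
the Langlands parameter of Lust--Stevens \cite{LS}.
\begin{enumerate}
\item $\gWF(\pi)\le d^\vee(\bO^\vee_\pi)$.
\item If $\pi$ is compactly induced from a hyperspecial parahoric subgroup, then
$\gWF(\pi)=\{d^\vee(\bO^\vee_\pi)\}$.
\end{enumerate}
\end{theorem}

The group need not be quasi-split, and ramified unitary groups are included.
As in \cite{CK}, we use \cite{LS} and \cite[Theorem 3.0.4]{CMBO}, so the
theorem is understood under their hypotheses: $p$ is odd and $p>3(h-1)$, where
$h$ is the Coxeter number. We impose no further restriction.

\subsection{The method}
The proof in \cite{CK} finds the wavefront set explicitly, by formulae for
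$j$-induction and the algorithm for the Springer correspondence. It then treats
two extreme kinds of cuspidal data separately, works out the collapses of
several families of partitions, and combines the results. This is carried out
for symplectic groups, and the other groups are handled by analogy.

We keep the three general results on which that proof rests; they are recalled
in section \ref{s:data}. In section \ref{s:finite} we observe that the wavefront
set of a cuspidal representation of a finite classical group is itself a
Spaltenstein dual, which gives (2) immediately. For (1), in section
\ref{s:bound}, we attach a symmetric triangular array to each Hecke algebra
parameter. The rows of these arrays bound the wavefront set, their columns bound
the Langlands parameter, and inclusion--exclusion finishes the proof.

\subsection{Earlier work}
Unipotent supercuspidal representations were treated in \cite{CMBO}. Atobe and
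Ciubotaru \cite{AC} study \eqref{e:conj} through Arthur's endoscopic character
identities; their setting is that of split symplectic and orthogonal groups.
Wavefront sets of cuspidal representations of finite symplectic groups are
computed by descent in \cite{PW}. Proposition \ref{p:finite} can be viewed as an
instance of Sommers' duality \cite{So}, or of the criterion in
\cite[Theorem B]{CK2}. Its direct proof below is close to that of
\cite[Proposition 4.1]{CK2}, where the centralizer is assumed to be a Levi
subgroup. The count of rows and columns is the classical argument for the easy
half of the Gale--Ryser theorem \cite{Ry}.

The other case of \eqref{e:conj} verified in \cite{CK}, the group $G_2$, is
independent of Theorem \ref{t:main}. For completeness, section \ref{s:G2} gives
a proof without tables. Its main step is due to Lo \cite{Lo}, and we claim no
novelty for it.

\section{\bf Depth-zero supercuspidal representations}\label{s:data}

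\subsection{Partitions and duality}
For a weakly decreasing, finitely supported sequence $\alpha$ of nonnegative
numbers, put $S_a(\alpha)=\alpha_1+\dots+\alpha_a$ and
$|\alpha|=\sum_j\alpha_j$. For partitions, $\sqcup$ denotes the union of parts
and ${}^t$ the transpose. The quantity
\begin{equation}\label{e:transpose}
S_a(\lambda^t)=\sum_j\min(\lambda_j,a)
\end{equation}
is additive with respect to $\sqcup$. For $n\in\mathbb Z$, let $[n]$ be the
partition formed by the positive terms of $n,n-2,n-4,\dots$.

We label nilpotent orbits and unipotent classes by Jordan types. Put
$\epsilon(\bfG)=1$ if $\bfG$ is odd orthogonal, and $\epsilon(\bfG)=0$ for the
other classical groups. The standard recipe for $d^\vee$ (transpose, add or
remove a box if necessary, and collapse; see \cite[Appendix]{BV},
\cite[\S3]{Ac}) says:
\begin{equation}\label{e:duality}
\begin{gathered}
d^\vee(\lambda)\text{ is the largest Jordan type $\kappa$ in $\mathfrak g$,
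for the dominance order, such that}\\
S_a(\kappa)\le S_a(\lambda^t)+\epsilon(\bfG)\quad\text{for all }a.
\end{gathered}
\end{equation}

\subsection{Reduction to finite groups}
Let $V$ be the space defining $\bfG$. By \cite[\S\S2--3]{LS}, $\pi$ is induced
from the stabilizer of a lattice in $V$. The lattice gives two residual spaces
$V_1,V_2$ with $\dim V_1+\dim V_2=\dim V$, and $\pi$ gives cuspidal
representations $\tau_1,\tau_2$ of their connected isometry groups
$\CG_1,\CG_2$. These groups are of the same kind as $\bfG$ (symplectic,
orthogonal or unitary), unless $\bfG$ is ramified unitary; then one is
symplectic and the other orthogonal.

Let $\mu^{(i)}$ be the Jordan type of the Kawanaka wavefront set $\WF(\tau_i)$.
By \cite[Theorem 3.0.4]{CMBO} (see also \cite{AGS}), $\gWF(\pi)$ is the single
orbit that lifts $\WF(\tau_1)\times\WF(\tau_2)$. The lift is obtained by lifting
an $\mathfrak{sl}_2$-triple, whose weights on $V$ are then those on
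$V_1\oplus V_2$. So its Jordan type is
\begin{equation}\label{e:mu}
\mu=\mu^{(1)}\sqcup\mu^{(2)}.
\end{equation}

\subsection{Cuspidal representations}
Let $(\CG,\tau)$ be one of the pairs $(\CG_i,\tau_i)$, let $s\in\CG^*$ label the
Lusztig series of $\tau$, and put $H=Z_{\CG^*}(s)^\circ$. We work over
$\overline{\mathbb F}_p$. For $z\in\overline{\mathbb F}{}_p^\times$, let $H_z$ be
the group through which $H$ acts on the $z$-eigenspace of $s$ in the standard
representation. It is a general linear group, except when $\CG$ is not unitary
and $z=\pm1$. In that case we abbreviate the index to $\pm$, and
\[
(H_+,H_-)=\begin{cases}
(SO_{\rm odd},\,SO_{\rm even}),&\CG\text{ symplectic},\\
(SO_{\rm even},\,SO_{\rm even}),&\CG\text{ even orthogonal},\\
(Sp,\,Sp),&\CG\text{ odd orthogonal}.
\end{cases}
\]
These conventions also apply to zero eigenspaces.

Lusztig's classification matches $\tau$ with a cuspidal unipotent representation
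of $H$. Hence each $H_z$ appears in the following table, for some $m\ge0$
\cite[\S7]{LS}. The second column defines a number $c_z$. The third gives the
special unipotent class of the cuspidal family (\cite{Lu1}; these classes are
listed in \cite{CMBO}).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|l|}
\hline
H_z& c=c_z&\nu_z&\nu_z^t\\
\hline
GL_{m(m+1)/2}&m+\frac12&[m]\sqcup[m-1]&(m,m-1,\dots,1)\\
SO_{2m(m+1)+1}&2m+1&[c]\sqcup[c-2]&(c,c-2,c-2,c-4,c-4,\dots)\\
SO_{2m^2}&2m&[c-1]\sqcup[c-1]&(c,c-2,c-2,c-4,c-4,\dots)\\
Sp_{2m(m+1)}&2m+1&[c-1]\sqcup[c-1]&(c-1,c-1,c-3,c-3,\dots)\\
\hline
\end{array}
\]

Let $u\in H$ be a unipotent element with Jordan type $\nu_z$ on the
$z$-eigenspace, for every $z$. In $\CG^*$ it has Jordan type
$\nu=\bigsqcup_z\nu_z$. If $M\subset\CG^*$ is a connected reductive subgroup of
maximal rank containing $u$, let $E_M$ be the Springer representation of its
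Weyl group $W_M$ attached to the Spaltenstein dual of the $M$-class of $u$, with
the trivial local system. (The principal orbit gives the trivial representation.)
The cuspidal family is stable under the sign twist, so $E_H$ is its special
member. Lusztig's theorem \cite[\S10, Theorem 11.2]{Lu2}, valid in good
characteristic by \cite{Ta}, therefore reads:
\begin{equation}\label{e:lusztig}
\text{the Springer representation of $\WF(\tau)$ is }
j_{W_H}^{W_{\CG^*}}(E_H).
\end{equation}

\subsection{Nilpotent Langlands parameters}
Use a superscript $(i)$ for the data of $\tau_i$. By \cite[\S\S1, 8]{LS}, the
orbit $\bO^\vee_\pi$ has Jordan type
\begin{equation}\label{e:lambda}
\lambda=\bigsqcup_z\lambda_z,\qquad
\lambda_z=\bigl[c_z^{(1)}+c_z^{(2)}-1\bigr]\sqcup
\bigl[\,|c_z^{(1)}-c_z^{(2)}|-1\bigr].
\end{equation}
Here the $c_z^{(i)}$ are the normalized Hecke algebra parameters, and the numbers
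$\frac12|c_z^{(1)}\pm c_z^{(2)}|$ are the reducibility points. Lust and Stevens
index by irreducible polynomials, while we take one term for each root.
Substituting the values from the table recovers the lists in
\cite[\S4.1]{CK}.\footnote{In two ramified unitary entries of the arXiv version,
an expression $2|m-m'\pm1|$ should be read as $|2(m-m')\pm1|$, as a count of
dimensions shows.}

\section{\bf The hyperspecial case}\label{s:finite}

\begin{proposition}\label{p:finite}
For every pair $(\CG,\tau)$ as above, $\WF(\tau)=d^\vee(\nu)$.
\end{proposition}

\begin{proof}
We first find a subgroup $L\ni u$ which is a Levi subgroup of both $H$ and
$\CG^*$. If $\CG$ is unitary, take $L=H$. Otherwise
$\nu_-=[c_--1]\sqcup[c_--1]$, so we may choose $u$ with its component in $H_-$
lying in the subgroup $GL(X)$ that preserves two complementary Lagrangians
$X,X'$. Let $L$ be obtained from $H$ by replacing $H_-$ with $GL(X)$. It is the
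product of $H_+$ and of general linear groups acting on pairs of dual isotropic
subspaces, so it has the required property.

Duality takes saturation from a Levi subgroup to induction of orbits
\cite[Proposition A2]{BV}, and the Springer correspondence takes induction of
orbits to $j$-induction \cite[Theorem 3.5]{LuSp}. Thus $E_M=j_{W_L}^{W_M}(E_L)$
for both $M=H$ and $M=\CG^*$. By the transitivity of $j$-induction
\cite[\S11.2]{Car}, $j_{W_H}^{W_{\CG^*}}(E_H)=E_{\CG^*}$. Now apply
\eqref{e:lusztig}.
\end{proof}

As a first consequence, very even partitions cause no ambiguity. If $V_i\ne0$ is
even orthogonal, then $\nu^{(i)}$ has a part $1$. Its orbit is therefore stable
under the full orthogonal group, and so is the dual orbit $\mu^{(i)}$, which must
then have an odd part. If $V_i$ is odd orthogonal, $\mu^{(i)}$ has an odd part
too. So for orthogonal $\bfG$ the partition $\mu$ is never very even. By
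\cite[Theorem 6.2.5]{CM}, it is enough to prove Theorem \ref{t:main} for Jordan
types and the dominance order.

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
In the hyperspecial case one residual space is zero, say $V_2$, and $\CG_1$ has
the same type as $\bfG$. In the four rows of the table, $c_z^{(2)}$ equals
$\frac12,1,0,0$, respectively. (In the last row $\CG_2$ is even orthogonal.)
Then \eqref{e:lambda} gives $\lambda_z=\nu_z^{(1)}$ for every $z$, and
$\mu=\mu^{(1)}=d^\vee(\lambda)$ by Proposition \ref{p:finite}.
\end{proof}

\section{\bf The upper bound}\label{s:bound}

\subsection{Triangular arrays}
For $c\in\frac12\mathbb Z_{\ge0}$, let $\delta(c)$ be the sequence of positive
terms of
\[
c-\tfrac12,\quad c-\tfrac32,\quad c-\tfrac52,\quad\dots.
\]
Consider the symmetric array whose entry at $(j,l)$, for $j,l\ge1$, is $1$,
$\frac12$ or $0$ according as $j+l$ is less than, equal to, or greater than
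$c+1$. Its row sums and its column sums are both given by $\delta(c)$. The first
$a$ rows and the first $b$ columns share $ab$ entries, each at most $1$. Hence
\begin{equation}\label{e:triangle}
S_a(\delta(c))+S_b(\delta(c))\le|\delta(c)|+ab\qquad(a,b\ge0).
\end{equation}

Write $\delta_z=\delta(c_z)$. If $H_z$ is general linear, then
$\nu_z^t=\delta_z$. In the other cases, the table shows that $\nu_z^t$ is
obtained by rounding the $c_z$ terms of $\delta_z$ alternately up and down. The
first term is rounded up if $H_z$ is orthogonal, and down if it is symplectic.
Therefore
\begin{equation}\label{e:round}
S_a(\nu_z^t)=\begin{cases}
S_a(\delta_z),&H_z\text{ general linear},\\
\lceil S_a(\delta_z)\rceil,&H_z\text{ orthogonal},\\
\lfloor S_a(\delta_z)\rfloor,&H_z\text{ symplectic}.
\end{cases}
\end{equation}
In the last two cases, the rounding changes the sum by $\frac12$ if
$\min(a,c_z)$ is odd, and not at all if it is even.

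Taking $a$ large, we see that $|\delta_z|-|\nu_z|$ equals $0,-\frac12,0,\frac12$
in the four rows of the table. So $\sum_z|\delta_z^{(i)}|$ equals
$\dim V_i+\frac12$ if $\CG_i$ is symplectic, and $\dim V_i$ otherwise. On the
other hand, $|\lambda|+\epsilon(\bfG)$ equals $\dim V+1$ if $\bfG$ is symplectic,
and $\dim V$ otherwise. In all cases,
\begin{equation}\label{e:mass}
\sum_{i,z}|\delta_z^{(i)}|\le|\lambda|+\epsilon(\bfG)+\tfrac12.
\end{equation}

\subsection{Rows and columns}

\begin{lemma}\label{l:rows}
Let $\kappa=\WF(\tau)$. If $a=0$ or $\kappa_a>\kappa_{a+1}$, then
$S_a(\kappa)\le\sum_zS_a(\delta_z)$.
\end{lemma}

\begin{proof}
Put $D=\sum_zS_a(\delta_z)$ and $T=\epsilon(\CG)+\sum_zS_a(\nu_z^t)$. Proposition
\ref{p:finite} and \eqref{e:duality} give $S_a(\kappa)\le T$. If $\CG$ is
unitary, then $T=D$. Otherwise $T\le D+1$ by \eqref{e:round}. As $S_a(\kappa)$
and $T$ are integers, we need only consider the case $S_a(\kappa)=T$.

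We compare parities. The first $a$ parts of $\kappa$ include every copy of each
part occurring among them. Thus $S_a(\kappa)$ is even if $\CG$ is symplectic, and
is congruent to $a$ modulo $2$ if $\CG$ is orthogonal. In $T$, the terms for
$z$ and $z^{-1}$ are equal, and the last two rows of the table contribute even
numbers.
\begin{itemize}
\item If $\CG$ is symplectic, then $T\equiv\min(a,c_+)$, so $\min(a,c_+)$ is
even. Since $c_+$ is odd, $a$ is even, and so is $\min(a,c_-)$.
\item If $\CG$ is even orthogonal, then $T$ is even, so $a$ and $\min(a,c_\pm)$
are even.
\item If $\CG$ is odd orthogonal, then $T$ is odd, so $a$ and $\min(a,c_\pm)$
are odd.
\end{itemize}
In the first two cases no rounding occurs in \eqref{e:round}. In the third, two
losses of $\frac12$ cancel $\epsilon(\CG)=1$. Hence $T=D$.
\end{proof}

\begin{lemma}\label{l:columns}
For all $z$ and all $b\ge0$,
$S_b(\lambda_z)\le S_b(\delta_z^{(1)})+S_b(\delta_z^{(2)})$.
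\end{lemma}

\begin{proof}
Let $x\ge y$ be the two numbers $c_z^{(i)}$; their difference $t=x-y$ is an
integer. For $j\le\lfloor y\rfloor$, both $\lambda_z$ and the termwise sum
$\delta(x)+\delta(y)$ have $j$-th term $x+y+1-2j$. If $y\notin\mathbb Z$, both
sequences continue with $t,t-1,\dots,1$. If $y\in\mathbb Z$, they continue with
the positive terms of
\[
t-1,\ t-1,\ t-3,\ t-3,\ \dots\qquad\text{and}\qquad
t-\tfrac12,\ t-\tfrac32,\ t-\tfrac52,\ t-\tfrac72,\ \dots,
\]
respectively. The differences are $-\frac12,+\frac12,-\frac12,\dots$, and their
partial sums are nonpositive.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(1)}
We claim that
\begin{equation}\label{e:claim}
S_a(\mu)+S_b(\lambda)\le|\lambda|+\epsilon(\bfG)+ab\qquad(a,b\ge0).
\end{equation}
Fix $b$. The difference $S_a(\mu)-ab$ is largest when $a$ is the number of parts
of $\mu$ exceeding $b$, so we may take this value of $a$. By \eqref{e:mu},
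$a=a_1+a_2$ and $S_a(\mu)=\sum_iS_{a_i}(\mu^{(i)})$, where $a_i$ is the number of
parts of $\mu^{(i)}$ exceeding $b$. Lemma \ref{l:rows} applies to each $a_i$.
Sorting the $b$ largest parts of $\lambda$ according to $z$, we can also write
$S_b(\lambda)=\sum_zS_{b_z}(\lambda_z)$ with $\sum_zb_z\le b$. The two lemmas,
followed by \eqref{e:triangle} and \eqref{e:mass}, give
\begin{align*}
S_a(\mu)+S_b(\lambda)
&\le\sum_{i,z}\Bigl(S_{a_i}(\delta_z^{(i)})+S_{b_z}(\delta_z^{(i)})\Bigr)\\
&\le\sum_{i,z}\Bigl(|\delta_z^{(i)}|+a_ib_z\Bigr)
\ \le\ |\lambda|+\epsilon(\bfG)+\tfrac12+ab.
\end{align*}
The left side is an integer, so \eqref{e:claim} follows.

Now let $a$ be arbitrary, and let $b$ be the number of parts of $\lambda$
exceeding $a$. By \eqref{e:transpose},
$S_a(\lambda^t)=|\lambda|-S_b(\lambda)+ab$. Thus \eqref{e:claim} says that
$S_a(\mu)\le S_a(\lambda^t)+\epsilon(\bfG)$, and $\mu\le d^\vee(\lambda)$ by
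\eqref{e:duality}. \qed

\section{\bf A complement on $\mathbf{G_2}$}\label{s:G2}

The hypotheses on $p$ made for Theorem \ref{t:main} are not used in this section.

\begin{theorem}[{\cite[Theorem 1.10]{CK}}]
For the Gan--Savin correspondence, every irreducible representation of
$G_2(\sk)$ satisfies \eqref{e:conj}, and every tempered $L$-packet has a member
for which equality holds.
\end{theorem}

\begin{proof}
We use two groups of known facts.
\begin{enumerate}
\item[(a)] The wavefront set of an irreducible representation is principal if the
representation is generic, zero if it is trivial, and subregular otherwise
(\cite{MW}, \cite[\S12]{JLS}, \cite[Theorem 1.2]{LoSa}). The map $d^\vee$
exchanges the zero and principal orbits, and sends the other three to the
subregular orbit.
\item[(b)] The correspondence respects the Langlands classification and unitary
induction from discrete series. Each tempered packet has a unique generic member.
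Generic supercuspidals correspond exactly to the discrete parameters with
$\bO^\vee=0$, and the Steinberg representation is the only representation with
$\bO^\vee$ principal (\cite[\S3.5]{GS1}, \cite[\S1]{GS2}).
\end{enumerate}

Following \cite[\S3]{Lo}, we show that $\bO^\vee_{\AZ(\sigma)}=0$ if $\sigma$ is
generic. Embed $\sigma$ in $i_P(\rho\otimes\chi)$, where $\rho$ is unitary
supercuspidal and $\chi$ is a positive unramified character. By Rodier's heredity
theorem \cite{Ro}, $\rho$ is generic. Suppose that $\chi$ is negative on a simple
coroot of $P$, and let $P'$ be the adjacent parabolic subgroup across that wall.
The kernel of the intertwining operator
$i_P(\rho\otimes\chi)\to i_{P'}(\rho\otimes\chi)$ is either zero or induced from
the Langlands quotient of a reducible corank-one induced representation. Such a
quotient is not generic \cite[Theorem 8.1]{Sh}, so $\sigma$ embeds in
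$i_{P'}(\rho\otimes\chi)$. After finitely many steps, we may assume that $\chi$
is dominant for $P$.

By \cite[Th\'eor\`eme 1.7]{Au}, $\rho\otimes\chi$ occurs in the Jacquet module of
$\AZ(\sigma)$ for the opposite parabolic $\bar P$. Being supercuspidal, it occurs
as a quotient, so $\AZ(\sigma)\hookrightarrow i_{\bar P}(\rho\otimes\chi)$. Since
$\chi$ is antidominant for $\bar P$, the tempered Langlands datum of
$\AZ(\sigma)$ is a summand of a representation induced from $\rho$. By (b),
$\bO^\vee_{\AZ(\sigma)}$ is the saturation of $\bO^\vee_\rho=0$.

Now suppose that $\bO^\vee_\pi\neq0$. Then $\AZ(\pi)$ is not generic, and it is
trivial exactly when $\bO^\vee_\pi$ is principal. By (a), equality holds in
\eqref{e:conj}. If $\bO^\vee_\pi=0$, the inequality is automatic. Finally, let
$\sigma$ be the generic member of a tempered packet with $\bO^\vee=0$. By (b) and
the correspondence for $GL_2$, it is a summand of $i_P(\rho)$ with $\rho$ unitary
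supercuspidal (possibly $P=G_2$). So is $\pi=\AZ(\sigma)$. Hence $\pi$ lies in
the same packet and gives equality.
\end{proof}

\end{document}
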